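\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\IZ}{\mathbb Z}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hdepth}{hdepth}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The local-to-global principle without units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steimle's local-to-global principle says that geometric realization preserves pull-backs of a cartesian and cocartesian fibration, provided that the three categories and the two functors involved are weakly unital. We determine what can replace these five hypotheses. Under a mild low-dimensional connectivity assumption, the principle holds for a given base change if and only if the base change is an isomorphism on local homology, and likewise in every range of degrees. A non-unital category can serve as the new base precisely when its links are acyclic. We also treat Steinebrunner's locally (co-)cartesian fibrations, for which the exact condition is a different one.
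\end{abstract}

\maketitle

\section{Introduction}

Categories of cobordisms rarely come with identity morphisms. Cylinders often serve as identities up to homotopy, but one also meets categories in which nothing does:
\begin{enumerate}
\item categories of embedded cobordisms with the discrete topology, where lengths add up under composition;
\item strictly ordered sets, such as the set of regular values at which a long manifold may be cut;
\item finite parts of these, for which one can only expect results in a range of degrees.
\end{enumerate}

Consider a diagram $D'\xrightarrow{F}D\xleftarrow{P}C$ of non-unital topological categories, or more generally of semi-Segal spaces, and the comparison map
\[
\kappa(F,P)\colon B(D'\times_D C)\longrightarrow BD'\times^h_{BD}BC .
\]
The local-to-global principle of Steimle \cite[Theorems 2.3 and 2.11]{St}, which underlies his additivity theorem for cobordism categories, states that $\kappa(F,P)$ is an equivalence if $P$ is a cartesian and cocartesian (for short, \emph{bicartesian}) fibration and if $C$, $D$, $D'$, $P$ and $F$ are all weakly unital. He points out that the conclusion can fail when $D'$ has one object and no morphisms.

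We show that the principle is governed by the links of simplices in $D$ and $D'$. In a weakly unital category all links are contractible, while in the counterexample just mentioned the only link is empty.

\begin{theorem}\label{thm:A}
If the links of $D$ are contractible and those of $D'$ are acyclic, then $\kappa(F,P)$ is an equivalence for every $F$ and every bicartesian fibration $P$. If some link of $D'$ is not acyclic, then $\kappa(F,P)$ fails to be an equivalence for some $F$ and some unital bicartesian fibration $P$.
\end{theorem}

In particular, no unitality of $C$, $P$ or $F$ is needed. For arbitrary $D$ and $D'$ we prove a sharp lower bound for the connectivity of $\kappa(F,P)$, which also allows lifts that are (co-)cartesian only in a range (Theorem \ref{thm:estimate}). Our main result computes the optimal connectivity for each individual $F$.

\begin{theorem}\label{thm:B}
Suppose that the links of $D$ are simply connected and those of $D'$ are connected, and let $0\le k\le\infty$. Then $\kappa(F,P)$ is $k$-connected for every bicartesian fibration $P$ if and only if $F$ is $k$-connected on local homology.
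\end{theorem}

See Definition \ref{def:local} for the last condition. The hypothesis on links holds as soon as all over- and under-categories of $D$ and $D'$ are connected. It is not needed for the ``only if'' part. It cannot be omitted from the ``if'' part (Example \ref{ex:pi1}), and we do not have an exact criterion for an individual $F$ in its absence.

Steinebrunner \cite{Sb} extended Steimle's theorem to functors that are only \emph{locally} cartesian and cocartesian, keeping the unitality hypotheses. We extend his theorem too, and the answer changes.

\begin{theorem}\label{thm:C}
For a semi-Segal space $D'$ the following are equivalent.
\begin{enumerate}
\item $\kappa(F,P)$ is an equivalence for every locally cartesian and locally cocartesian map $P\colon C\to D$ of Segal spaces and every semi-simplicial map $F\colon D'\to D$.
\item The join $BD'_{/a}*BD'_{b/}$ is acyclic whenever $a=b$ or there is a morphism $a\to b$.
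\end{enumerate}
\end{theorem}

For example, the strictly ordered set $([0,1],<)$ has contractible links but violates (ii). Theorem \ref{thm:weak} is a version of (ii)$\Rightarrow$(i) in which $C$, $D$ and $P$ are non-unital as well. In section \ref{sec:cob} we apply the results to Genauer's fibration sequence.

The proofs in \cite{St,Sb} first construct degeneracies and then apply a criterion for simplicial objects, see also \cite{Re}. For unital $\infty$-categories, closely related criteria appear in \cite{AF} and in Grothendieck's theory of proper and smooth functors \cite[Chapter 4]{Ci}. Ebert and Randal-Williams \cite{ERW} proved Quillen's Theorem B, which concerns comma categories, for non-unital categories with ``soft units''. Here we replace the fibre over an object by the part of $C$ lying over a long simplex of $D$, and show that this part is Cohen--Macaulay. Lemma \ref{lem:colim} is in the tradition of Quillen's poset fibre theorem \cite{Q2}. Lemma \ref{lem:split} is a chain-level form of the formula for inflated simplicial complexes from \cite{BWW}, see also \cite{AK}. Theorem \ref{thm:A} may be compared with the role of H-unitality in excision \cite{SW}, and Lemma \ref{lem:unital} is modelled on the fact that H-unitality can be tested in any ambient unital ring.

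\section{The local-to-global principle}\label{sec:statements}

We work in the $\infty$-category of spaces \cite{Lu}, so all limits, colimits and fibres are homotopy invariant. For a level fibration, as in \cite{St}, our pull-back agrees with the strict one. A space is $(-1)$-connected if it is non-empty, and every space is $l$-connected for $l\le-2$. A map is $k$-connected if its fibres are $(k-1)$-connected. Such maps are stable under composition, colimits, retracts, base change and cobase change, and form a factorization system with the $(k-1)$-truncated maps. Chain complexes are objects of the derived $\infty$-category of $\IZ$. A complex is \emph{$q$-connective} if its homology vanishes below degree $q$, and a chain map is $k$-connected if its cofibre is $(k+1)$-connective. We put $\widetilde H_{-1}(\emptyset)=\IZ$.

The realization of a semi-simplicial space $Y$ is denoted by $BY$, and homotopical properties of $Y$ refer to $BY$. We call $Y$ \emph{semi-Segal} if $Y_n\simeq Y_1\times_{Y_0}\dots\times_{Y_0}Y_1$ via the spine. A \emph{Segal space} is a simplicial space with this property; maps of Segal spaces are simplicial. Freely adjoining degeneracies, $Y\mapsto Y^+$, preserves realizations and pull-backs, and turns a semi-Segal space into an $\infty$-category. An ordered set is regarded as a non-unital category by means of $<$, so that $[n]$ is the semi-simplicial $n$-simplex. Given $L\to D\leftarrow C$ we write $C|_L=L\times_DC$. The join, given by
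\[
(L*K)_n=L_n\sqcup K_n\sqcup\coprod_{i+j=n-1}L_i\times K_j,
\]
realizes to $BL*BK$. Finally, $J$ denotes the nerve of the groupoid with two uniquely isomorphic objects: $J_n=\{0,1\}^{n+1}$.

\begin{definition}
Let $P\colon C\to D$ be a map of semi-Segal spaces and $0\le m\le\infty$. A morphism $f\colon x\to y$ of $C$ is \emph{$m$-cocartesian} if composition with $f$ induces, for every object $t$, an $m$-connected map
\[
C(y,t)\to C(x,t)\times_{D(Px,Pt)}D(Py,Pt).
\]
$P$ is an \emph{$m$-cocartesian fibration} if every component of the target of $(d_1,P)\colon C_1\to C_0\times_{D_0}D_1$ is hit by an $m$-cocartesian morphism. It is \emph{$m$-bicartesian} if both $P$ and $P^{op}$ have this property. We omit $m$ when $m=\infty$, which is the case considered in \cite{St}.
\end{definition}

These classes of fibrations are stable under composition and under pull-back along maps of semi-Segal spaces.

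\begin{definition}\label{def:link}
For a semi-simplicial space $Y$ and $n\ge0$, let $L^n$ be the semi-simplicial space
\[
L^n_r=\coprod_{\alpha\colon[n]\hookrightarrow[n+r+1]}Y_{n+r+1},
\]
whose face maps omit the $r+1$ vertices outside the image of $\alpha$. The maps $\alpha^*$ augment it over $Y_n$. The fibre over $\sigma\in Y_n$ is the \emph{link} $\Lk(\sigma)$, and the \emph{local homology} at $\sigma$ is the complex
\[
\Lambda(\sigma)=\cofib\bigl(C_*(B\Lk\sigma)\to\IZ\bigr)[n]=\widetilde C_*(B\Lk\sigma)[n+1].
\]
We let $\depth Y$ be the largest $k\le\infty$ such that every $\Lk(\sigma)$ is $(k-\dim\sigma-2)$-connected, and $\hdepth Y\ge\depth Y$ the largest $k\le\infty$ such that every $\Lambda(\sigma)$ is $k$-connective.
\end{definition}

Let $Y$ be semi-Segal. For an object $v$, the $r$-simplices of $Y_{v/}$ are the $(r+1)$-simplices of $Y$ with first vertex $v$, and $Y_{/v}$ is defined dually. The projection $Y_{v/}\to Y$ extends over $[0]*Y_{v/}$ and is therefore nullhomotopic. For $f\colon v\to w$ we have $(Y_{v/})_{f/}\simeq Y_{w/}$, and we write $Y_f=(Y_{/w})_{f/}$ for the semi-Segal space of factorizations of $f$. The Segal condition shows that a simplex $\sigma=(v_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}v_n)$ has link
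\begin{equation}\label{eq:join}
\Lk(\sigma)\simeq Y_{/v_0}*Y_{f_1}*\dots*Y_{f_n}*Y_{v_n/}.
\end{equation}

Suppose that $Y$ is weakly unital, that is, every object $v$ is the target of an equivalence $f\colon u\to v$. Then $Y_{/u}\simeq(Y_{/v})_{/f}\to Y_{/v}$ and $Y_{v/}\simeq(Y_{u/})_{f/}\to Y_{u/}$ are nullhomotopic level equivalences. So $Y_{/v}$ and $Y_{v/}$ are contractible (this argument is from \cite[section 5]{St}), and $\depth Y=\infty$ by \eqref{eq:join}. Hence the next theorem contains Steimle's.

From now on $C$ and $D$ are semi-Segal spaces and $F\colon D'\to D$ is any map of semi-simplicial spaces.

\begin{theorem}[Local-to-global principle, depth version]\label{thm:estimate}
If $P\colon C\to D$ is an $m$-bicartesian fibration, then $\kappa(F,P)$ is $c$-connected for
\[
c=\min(\hdepth D',\ \depth D-1,\ m+1).
\]
\end{theorem}

\begin{example}
Each of the three terms is optimal, even when the other two are infinite.
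\begin{enumerate}
\item Let $P\colon J\to *$ and $D'=[k]$, which has depth $k$. Then $\kappa$ is the map $S^k\to *$.
\item Let $k\ge1$ and $D'=\mathbb N$. Form $D$ by adding an element which lies above $0,\dots,k-1$ and is incomparable to the rest, and let $C=D\times J$. Then $\depth D=k$. The source of $\kappa$ is contractible, and the target has $H_k\ne0$ by Lemma \ref{lem:split}.
\item Let $D'=\Delta^0$ and $D=\Delta^1$, with their identities. Let $C$ have one object over each vertex, with trivial endomorphisms, and the space $S^{m+1}$ of morphisms between the two. Then $\kappa$ is the map $*\to S^{m+2}$.
\end{enumerate}
\end{example}

For a point $y\in BD'$, put $D'_y=D'\times_{BD'}\{y\}$ and $D_y=D\times_{BD}\{Fy\}$, and let $F_y\colon D'_y\to D_y$ be the induced map. Realization commutes with base change along maps of spaces, so $D'_y$ and $D_y$ are contractible. Their face maps are pulled back from those of $D'$ and $D$. Hence the projections to $D'$ and $D$ induce equivalences on links, and $D_y\to D$ is a bicartesian fibration of semi-Segal spaces.

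\begin{definition}\label{def:local}
$F$ is \emph{$k$-connected on local homology} if, for each $y\in BD'$ and each simplex $\sigma$ of $D_y$, the induced map
\[
\colim_{\sigma'\in F_y^{-1}(\sigma)}\Lambda(\sigma')\to\Lambda(\sigma)
\]
is $k$-connected.
\end{definition}

\begin{theorem}[Local-to-global principle, exact version]\label{thm:exact}
Let $0\le k\le\infty$. If $\kappa(F,P)$ is $k$-connected for every bicartesian fibration $P\colon C\to D$, then $F$ is $k$-connected on local homology. The converse holds if the links of $D$ are simply connected and those of $D'$ are connected.
\end{theorem}

This contains Theorem \ref{thm:B}. Theorem \ref{thm:A} is the case $k=\infty$ of the following consequence.

\begin{corollary}\label{cor:absolute}
For a semi-Segal space $D'$ and $0\le k\le\infty$, the following are equivalent.
\begin{enumerate}
\item $\hdepth D'\ge k$.
\item $\kappa(F,P)$ is $k$-connected whenever $D$ has contractible links and $P$ is bicartesian.
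\item $\kappa(F,P)$ is $k$-connected whenever $F$ is the inclusion $D'\to D'^+$ and $P$ is a bicartesian fibration of Segal spaces.
\end{enumerate}
If $D'$ is discrete, they hold if and only if the single map $B(D'\times J)\to BD'$ is $k$-connected.
\end{corollary}

\begin{example}\label{ex:pi1}
It does not suffice that the links of $D$ are acyclic. Let $G$ be a non-trivial acyclic group, regarded as a category with one object. Let $D=[0]*G$, and let $D'$ be the trivial subgroup of $G$. All links are acyclic, so $F$ is an isomorphism on local homology. Let $C$ have objects $x$ and $z$, no morphisms into $x$, and $C(z,z)=G\times G$ acting on $C(x,z)=G$ by $(g,h)u=hug^{-1}$. The first projection defines a bicartesian fibration $C\to D$. The space $BC$ is the mapping cone of the diagonal $BG\to B(G\times G)$, which is simply connected since $G$ is perfect. So $\kappa\colon BG\to BC$ is not $2$-connected.
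\end{example}

\section{Proof of the local-to-global principle}

\subsection{Fibrations over a simplex}

\begin{lemma}\label{lem:simplex}
Let $X\to[n]$ be a map of semi-Segal spaces.
\begin{enumerate}
\item If it is $m$-cocartesian and $x$ is an object over $i$, then $X_{x/}$ is $\min(n-i-2,m)$-connected.
\item If it is $m$-bicartesian, then $B(X|_{[p]})\to BX$ is $\min(p,m+1)$-connected for every face $[p]\to[n]$.
\item If it is bicartesian, then $\depth X\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation on any map $Z\to[n]$. Let $Z(j)$ be the space of vertices over $j$, and $Z'$ the part of $Z$ over $[n]-\{j\}$. No simplex has two vertices over $j$, so $BZ'\to BZ$ is a cobase change of $\colim_{z\in Z(j)}B\Lk(z)\to Z(j)$. It is therefore $(l+1)$-connected if these links are $l$-connected.

(i) We use downward induction on $i$, the case $i=n$ being vacuous. Apply the observation to $Z=X_{x/}$ and $j=i+1$. The link in $Z$ of a vertex $z\colon x\to y$ over $j$ is $Z_{z/}\simeq X_{y/}$. By induction, $BZ'\to BZ$ is $\min(n-i-2,m+1)$-connected. Now choose $z$ to be $m$-cocartesian. Then $Z_{z/}\to Z'$ is $m$-connected in degree $0$, and hence in every degree by the Segal condition. Thus $BZ_{z/}\to BZ$ is $\min(n-i-2,m)$-connected. It is also nullhomotopic, and $Z$ is non-empty. This proves (i).

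(ii) A vertex $x$ over $i$ has link $X_{/x}*X_{x/}$. By (i) and its dual, the connectivity of this link is at least
\[
\min(i-2,m)+\min(n-i-2,m)+2\ \ge\ \min(n-2,m).
\]
The observation gives the claim for $p=n-1$, and the general case follows by composition.

(iii) We first note that $X_{/y}\to[j-1]$ is a cocartesian fibration for any $y$ over $j>0$. Indeed, given $g\colon x\to y$ and a cocartesian morphism $f\colon x\to x'$ with $x'$ over $[j-1]$, we may write $g\simeq g'f$. The resulting morphism $g\to g'$ of $X_{/y}$ is cocartesian, since the mapping spaces to be compared are corresponding fibres of the equivalent maps $X(x',t)\to X(x',y)$ and $X(x,t)\to X(x,y)$.

Hence (i) or its dual applies to each factor in the decomposition \eqref{eq:join} of the link of a $p$-simplex: a factor lying over an interval with $r$ elements is $(r-2)$-connected. These numbers $r$ add up to $n-p$, so the link is $(n-p-2)$-connected.
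\end{proof}

\subsection{The depth version}

Let $\cS=\cS(Y)$ be the $\infty$-category of simplices $[n]\to Y$ of a semi-simplicial space. Its classifying space is $BY$. The $n$-simplices span the $\infty$-groupoid $Y_n$, and all non-invertible morphisms raise dimension. The non-invertible morphisms out of $\sigma$ span the subcategory $\cS(\Lk\sigma)$ of $\cS_{\sigma/}$. So if $h^\sigma=\cS(\sigma,-)$ and $\partial h^\sigma$ is the subfunctor of non-invertible morphisms, then $\colim h^\sigma\simeq *$ and $\colim\partial h^\sigma\simeq B\Lk(\sigma)$.

Let $\cS_{\ge n}$ be the full subcategory of simplices of dimension at least $n$. To extend a functor from $\cS_{\ge n+1}$ to $\cS_{\ge n}$ is to give, naturally in $\sigma\in Y_n$, a cone over its restriction to $\cS(\Lk\sigma)$. For a functor $\Phi$ from $\cS$ to spaces or complexes, let $\Phi_{\ge n}$ agree with $\Phi$ on $\cS_{\ge n}$ and be initial elsewhere. There is a natural push-out square
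\begin{equation}\label{eq:pushout}
\vcenter{\xymatrix{
\colim_{\sigma\in Y_n}\partial h^\sigma\otimes\Phi(\sigma)\ar[r]\ar[d]&\Phi_{\ge n+1}\ar[d]\\
\colim_{\sigma\in Y_n}h^\sigma\otimes\Phi(\sigma)\ar[r]&\Phi_{\ge n}.
}}
\end{equation}
Indeed, the horizontal maps are equivalences in dimensions $\le n$, and the vertical ones in dimensions $>n$.

A functor on $\cS$ is a \emph{local system} if it inverts all morphisms. For a space-valued $\Phi$, let $\overline\Phi$ be the local system of fibres of $\colim\Phi\to BY$. The map $\Phi\to\overline\Phi$ is the initial map to a local system, as $\overline\Phi$ is the left Kan extension along $\cS\to BY$.

\begin{lemma}\label{lem:fibre}
Let $0\le c<\infty$ and $\depth Y\ge c+1$. Suppose that every map $\Phi(\sigma)\to\Phi(\tau)$ is $\min(\dim\sigma,c)$-connected. Then so is every map $\Phi(\sigma)\to\overline\Phi(\sigma)$.
\end{lemma}

\begin{proof}
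We construct a factorization $\Phi\to\Psi\to\overline\Phi$ through a local system, such that at each $\sigma$ the first map is $\min(\dim\sigma,c)$-connected and the second is $(c-1)$-truncated. On $\cS_{\ge c}$ we use the factorization system. The transition maps of $\Psi$ are then $c$-connected and $(c-1)$-truncated, hence equivalences.

Suppose that the factorization is given on $\cS_{\ge n+1}$, where $n<c$, and let $\sigma\in Y_n$. Let $M(\sigma)$ be the space of factorizations of $\Phi(\sigma)\to\overline\Phi(\sigma)$ into an $n$-connected map followed by a $(c-1)$-truncated map. Each non-invertible $\sigma\to\tau$ provides such a factorization, namely
\[
\Phi(\sigma)\to\Psi(\tau)\to\overline\Phi(\tau)\simeq\overline\Phi(\sigma).
\]
As $\Psi$ is a local system, we get a map $B\Lk(\sigma)\to M(\sigma)$. By obstruction theory, the space of diagonals in a square with an $n$-connected map on the left and a $(c-1)$-truncated map on the right is $(c-n-2)$-truncated. Hence $M(\sigma)$ is $(c-n-1)$-truncated. Since $\Lk(\sigma)$ is $(c-n-1)$-connected, the space of extensions of our map over the cone on $B\Lk(\sigma)$ is contractible. Extensions can therefore be chosen naturally in $\sigma\in Y_n$, and this extends the factorization to $\cS_{\ge n}$.

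By the universal property of $\overline\Phi$, the map $\Psi\to\overline\Phi$ has a section under $\Phi$. So $\Phi\to\overline\Phi$ is a retract of $\Phi\to\Psi$.
\end{proof}

\begin{lemma}\label{lem:colim}
Let $0\le c<\infty$ and $\hdepth Y\ge c$. If $\Phi\to\Psi$ is $\min(\dim\sigma,c)$-connected at every $\sigma$, then $\colim\Phi\to\colim\Psi$ is $c$-connected.
\end{lemma}

\begin{proof}
We show by downward induction on $n\le c$ that $u_n\colon\colim\Phi_{\ge n}\to\colim\Psi_{\ge n}$ is $c$-connected. This is clear for $n=c$. Let $n<c$. By \eqref{eq:pushout}, $u_n$ is the composite of a cobase change of $u_{n+1}$ and a cobase change of the colimit, over $\sigma\in Y_n$, of the push-out products of $B\Lk(\sigma)\to *$ and $\Phi(\sigma)\to\Psi(\sigma)$. A fibre of such a push-out product is a join $B\Lk(\sigma)*E$ with $E$ an $(n-1)$-connected space. Its reduced homology vanishes below degree $(c-n-1)+n+1=c$. Both factors are non-empty, so the join is a suspension and is connected with free fundamental group. It is therefore $(c-1)$-connected.
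\end{proof}

For a map $P\colon C\to D$ define $\Phi_P(\sigma)=B(C|_\sigma)$. A semi-simplicial space is the colimit of its simplices, and colimits are universal. Hence $\colim\Phi_P\simeq BC$, and $\kappa(F,P)$ is the map
\begin{equation}\label{eq:kappa}
\colim_{\cS(D')}F^*\Phi_P\longrightarrow\colim_{\cS(D')}F^*\overline{\Phi_P}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Let $c\ge0$ be any integer not exceeding the stated minimum. By Lemma \ref{lem:simplex}(ii), Lemma \ref{lem:fibre} applies to $\Phi_P$. So Lemma \ref{lem:colim} applies to \eqref{eq:kappa}.
\end{proof}

\subsection{The exact version: sufficiency}

\begin{lemma}\label{lem:reduce}
The map $\kappa(F,P)$ is $k$-connected for all bicartesian fibrations $P$ over $D$ if and only if $\kappa(F_y,Q)$ is $k$-connected for all $y\in BD'$ and all bicartesian fibrations $Q$ over $D_y$.
\end{lemma}

\begin{proof}
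On fibres over $y\in BD'$, the map $\kappa(F,P)$ induces
\begin{equation}\label{eq:fibrey}
B(D'_y\times_DC)\to B(D_y\times_DC).
\end{equation}
This is $\kappa(F_y,Q)$ for the pull-back $Q$ of $P$, which proves ``if''. Conversely, given $Q\colon C\to D_y$, let $P$ be its composite with $D_y\to D$. The diagonal $D_y\to D_y\times_DD_y$ is a base change of $*\to\Omega BD$. Thus \eqref{eq:fibrey} is a map over $\Omega BD$ whose base change to the constant loop is $\kappa(F_y,Q)\colon B(D'_y\times_{D_y}C)\to BC$.
\end{proof}

For the proof of Theorem \ref{thm:exact} we may and do assume that $D$ and $D'$ are contractible. For a functor $G$ from $\cS(D)$ to complexes, put
\[
T_F(G)=\cofib\Bigl(\colim_{\cS(D')}F^*G\to\colim_{\cS(D)}G\Bigr).
\]
The functor $T_F$ preserves colimits and $q$-connectivity. For $\sigma\in D_n$ let $\delta_\sigma=\cofib(C_*\partial h^\sigma\to C_*h^\sigma)[n]$. This functor is concentrated on $n$-simplices, its colimit is $\Lambda(\sigma)$, and
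\begin{equation}\label{eq:delta}
F^*\delta_\sigma\simeq\colim_{\sigma'\in F^{-1}(\sigma)}\delta_{\sigma'}.
\end{equation}
These constructions and formulas apply to any semi-simplicial map. In our situation they show that $F$ is $k$-connected on local homology if and only if every $T_F(\delta_\sigma)$ is $(k+1)$-connective. Call $G$ \emph{admissible} if $G(\sigma)$ is $(\dim\sigma)$-connective for all $\sigma$.

\begin{lemma}\label{lem:admissible}
If every $T_F(\delta_\sigma)$ is $q$-connective, then so is $T_F(G)$ for every admissible $G$.
\end{lemma}

\begin{proof}
By \eqref{eq:pushout} we have $G_{\ge n}/G_{\ge n+1}\simeq\colim_{\sigma\in D_n}\delta_\sigma\otimes G(\sigma)[-n]$, and $G(\sigma)[-n]$ is $0$-connective. So $T_F$ takes these quotients to $q$-connective complexes. The remaining part $G_{\ge q}$ is objectwise $q$-connective.
\end{proof}

\begin{proof}[Proof of the converse statement in Theorem \ref{thm:exact}]
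We may assume $k<\infty$. The hypotheses give $\depth D\ge3$ and $\depth D'\ge2$. By Theorem \ref{thm:estimate}, the map $\kappa\colon B(D'\times_DC)\to BC$ is $2$-connected. So it suffices to show that its relative homology vanishes in degrees $\le k$, with coefficients in any local system $M$ of abelian groups on $BC$. This is the homology of $T_F(G)$, where $G(\sigma)=C_*(\Phi_P(\sigma);M)$. Using the Postnikov filtration of $G$, we are reduced to showing that $T_F(H[q])$ is $(k+1)$-connective for $H=H_q(G)$ and each $q\ge 0$.

By Lemma \ref{lem:simplex}(ii), $H(\sigma)\to H(\tau)$ is bijective if $\dim\sigma>q$ and surjective if $\dim\sigma=q$. Let $\overline H=H$ on $\cS_{\ge q+1}$, and extend it downwards one dimension at a time by letting $\overline H(\sigma)$ be the limit, in abelian groups, of $\overline H$ over $\cS(\Lk\sigma)$. As the links are simply connected, $\overline H$ remains a local system at each step. It receives a map from $H$ which is bijective in dimensions $>q$ and surjective in dimension $q$.

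The fibre of $H[q]\to\overline H[q]$ vanishes in dimensions $>q$, is $q$-connective in dimension $q$, and is $(q-1)$-connective everywhere. It is therefore admissible. Moreover $T_F(\overline H)=0$, since $D$ and $D'$ are contractible. The claim follows from Lemma \ref{lem:admissible}.
\end{proof}

\subsection{The exact version: necessity}

Local homology is detected by duplicating all objects.

\begin{lemma}\label{lem:split}
For a semi-simplicial space $Y$ there is a natural equivalence
\[
C_*(B(Y\times J))\simeq C_*(BY)\oplus\bigoplus_{n\ge0}\ \colim_{\sigma\in Y_n}\Lambda(\sigma),
\]
whose first component is induced by the projection.
\end{lemma}

\begin{proof}
Model $Y$ by a semi-simplicial topological space. The left side is the total complex of $p\mapsto C_*(Y_p)\otimes V^{\otimes(p+1)}$, where $V$ is free abelian on the objects $e_0,e_1$ of $J$, and $d_i$ applies the augmentation to the $i$-th factor $V$. Use the basis $e_0$, $u=e_1-e_0$. A word of length $p+1$ containing $n+1$ letters $u$ is the same as an injection $\alpha\colon[n]\to[p]$. The map $d_i$ kills this word if $i$ is in the image of $\alpha$, and deletes the $i$-th letter otherwise. So the complex splits according to $n\ge-1$, and the summand for $n=-1$ is $C_*(BY)$.

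For $n\ge0$, multiply each word by the sign of the shuffle that moves the letters $u$ to the end. The $n$-th summand becomes the complex of the augmented semi-simplicial space $L^n\to Y_n$ of Definition \ref{def:link}, with $Y_n$ placed in degree $n$. This is $\cofib(C_*BL^n\to C_*Y_n)[n]\simeq\colim_{\sigma\in Y_n}\Lambda(\sigma)$.
\end{proof}

If $Y_n$ is not discrete, the colimit may vanish although $\Lambda(\sigma)$ does not. The next lemma removes the monodromy responsible for this.

\begin{lemma}\label{lem:test}
For each $\sigma\in D_n$ there are a bicartesian fibration $P\colon C\to D$ and a simplex $\xi\in C_n$ over $\sigma$ such that $\pi_1(C_n,\xi)\to\pi_1(D_n,\sigma)$ is trivial. If $D$ is an $\infty$-category, $P$ may be chosen to be a map of Segal spaces.
\end{lemma}

\begin{proof}
Let $\mathcal D=D$ in the latter case, and $\mathcal D=D^+$ otherwise. In each degree, $D$ is a union of components of $\mathcal D$. Write $\sigma=(v_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}v_n)$ and $R(d)=\coprod_{j=0}^n\mathcal D(v_j,d)$. Choose an uncountable regular cardinal $\lambda$ such that all $R(d)$ are $\lambda$-small. Let $\mathcal E$ be the $\infty$-category of pairs $(d,A\to R(d))$ with $A$ a $\lambda$-small space. The projection $\mathcal E\to\mathcal D$ is bicartesian, being pulled back from the target fibration of $\lambda$-small spaces.

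Let $x_i=(v_i,\{0,\dots,i\}\to R(v_i))$, where $j$ is sent to $f_i\cdots f_{j+1}$ in the $j$-th summand. The inclusions of these finite sets define morphisms $\xi_i\colon x_{i-1}\to x_i$ over $f_i$. Choose a set $O$ of objects of $\mathcal E$ which contains the $x_i$ and meets every equivalence class, and form the Segal space
\[
r\mapsto\coprod_{o_0,\dots,o_r\in O}\mathcal E(o_0,o_1)\times\dots\times\mathcal E(o_{r-1},o_r).
\]
It is still bicartesian over $\mathcal D$, because the free end of a (co-)cartesian lift can be replaced by an equivalent object of $O$. Let $C$ be its restriction to $D$, and $\xi=(\xi_1,\dots,\xi_n)$.

A point in the component of $\xi_i$ in $\mathcal E(x_{i-1},x_i)$ gives a morphism $f\colon v_{i-1}\to v_i$ and a homotopy between two maps $\{0,\dots,i-1\}\to R(v_i)$. The value of this homotopy at $i-1$ is a path from $f$ to $f_i$. So this component maps nullhomotopically to $D(v_{i-1},v_i)$. The component of $\xi$ in $C_n$ is the product of these components, and its map to $D_n$ factors through $\prod_iD(v_{i-1},v_i)$.
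\end{proof}

\begin{proof}[Proof of the first statement in Theorem \ref{thm:exact}]
Suppose that $F$ is not $k$-connected on local homology. Let $q\le k$ be minimal such that $H_q(T_F\delta_\sigma)\ne0$ for some simplex $\sigma$, say of dimension $n$. Choose $P\colon C\to D$ and $\xi$ as in Lemma \ref{lem:test}, and let $F_C\colon C'=D'\times_DC\to C$ be the projection.

Left Kan extension along $\cS(C)\to\cS(D)$ is given by $(P_!G)(\tau)=\colim_{\cS(C|_\tau)}G$. This formula is compatible with base change, so $T_{F_C}(G)\simeq T_F(P_!G)$. Let $\eta\in C_n$. By \eqref{eq:delta} for the map $C|_\tau\to C$, the complex $(P_!\delta_\eta)(\tau)$ is a colimit of local homology complexes of $C|_\tau$. Thus $P_!\delta_\eta$ is admissible by Lemma \ref{lem:simplex}(iii). Since $P_!h^\eta=h^{P\eta}$, and $P_!\partial h^\eta$ is empty in dimensions $\le n$, there is a cofibre sequence
\[
(P_!\delta_\eta)_{\ge n+1}\to P_!\delta_\eta\to\delta_{P\eta},
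\]
natural in $\eta$. By Lemma \ref{lem:admissible}, $T_F$ takes all three terms to $q$-connective complexes. Hence $T_{F_C}(\delta_\eta)$ is $q$-connective, and
\[
H_q(T_{F_C}\delta_\eta)\to H_q(T_F\delta_{P\eta})
\]
is a surjection of local systems on $C_n$. On the component of $\xi$ the target is constant and non-zero. Passing to coinvariants gives $H_q(\colim_{\eta\in C_n}T_{F_C}\delta_\eta)\ne0$.

By Lemma \ref{lem:split}, this group is a summand of the $q$-th relative homology group of $B(C'\times J)\to B(C\times J)$. That map is the comparison map for the bicartesian fibration $C\times J\to D$, which is therefore not $k$-connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:absolute}]
Theorem \ref{thm:estimate} gives (i)$\Rightarrow$(ii), and (iii) is a special case of (ii). Assume (iii), and let $D=D'^+$. Then $D_y=(D'_y)^+$ is an $\infty$-category, so all the fibrations used in Lemma \ref{lem:reduce} and in the preceding proof may be taken to be maps of Segal spaces. Hence $F$ is $k$-connected on local homology. But $F_y$ is levelwise an inclusion of components, and $D_y$ has contractible links. So for a simplex $\sigma$ of $D'_y$ the map in Definition \ref{def:local} is $\Lambda(\sigma)\to0$, and (i) follows. The last assertion follows from Lemma \ref{lem:split} and from (ii) for $J\to *$.
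\end{proof}

\section{Locally cartesian fibrations}

A \emph{chain} in $D$ is a map $T\to D$ from a non-empty countable linearly ordered set. The usual definition of a locally cocartesian morphism refers to identities. The following substitute does not.

\begin{definition}
A map $P\colon C\to D$ of semi-Segal spaces is \emph{weakly cocartesian} if $(d_1,P)\colon C_1\to C_0\times_{D_0}D_1$ is $\pi_0$-surjective, and if $(C|_T)_{x/}$ is contractible for every chain $T$ without a maximum and every object $x$ of $C|_T$. It is \emph{weakly cartesian} if $P^{op}$ is weakly cocartesian.
\end{definition}

Cocartesian fibrations are weakly cocartesian by Lemma \ref{lem:simplex}(i). So are locally cocartesian maps of Segal spaces, by Lemma \ref{lem:unital} below. Weakly unital semi-Segal spaces and maps underlie Segal spaces and their maps \cite{Har,Hau}, so the next result contains Steinebrunner's theorem for semi-Segal spaces. Its hypothesis on $D$ is that of soft left and right units from \cite{ERW}.

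\begin{theorem}[Local-to-global principle, weak version]\label{thm:weak}
Let $D'\xrightarrow{F}D\xleftarrow{P}C$ be a diagram of semi-Segal spaces in which $P$ is weakly cartesian and weakly cocartesian. Suppose that all $D_{/v}$ and $D_{v/}$ are contractible, and that $D'$ satisfies condition \textup{(ii)} of Theorem \ref{thm:C}. Then $\kappa(F,P)$ is an equivalence.
\end{theorem}

\subsection{Equivalences along sequences}

The tool is a variant of the fact that truncated sheaves invert stalkwise equivalences, compare \cite[section 6.5]{Lu}. Let $\cA$ be a small $\infty$-category and $I$ a class of non-invertible morphisms, closed under homotopy, such that $gf\in I$ if and only if $f\in I$ or $g\in I$. Let $I^a\subset h^a=\cA(a,-)$ be the subfunctor of morphisms in $I$, and $N(a)=\colim I^a$. An \emph{$I$-sequence} is a sequence $a_0\to a_1\to\cdots$ of morphisms in $I$. A map $u\colon\Phi\to\Psi$ of functors from $\cA$ to spaces is an \emph{$I$-equivalence} if $\colim_i\Phi(a_i)\to\colim_i\Psi(a_i)$ is an equivalence for every $I$-sequence.

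\begin{lemma}\label{lem:sequence}
An $I$-equivalence $u$ induces an equivalence $\colim_\cA\Phi\to\colim_\cA\Psi$ if all $N(a)$ are contractible. The same holds if all $N(a)$ are acyclic and $u$ is objectwise $\pi_0$-surjective.
\end{lemma}

\begin{proof}
Call a functor $K$ \emph{separated} if all maps $K(a)\to\map(I^a,K)$ are inclusions of components, and a \emph{sheaf} if they are equivalences. Constant functors are sheaves in the first case of the lemma. In the second case they are separated, since the suspension of $N(a)$ is contractible. Equivalences of spaces are detected by mapping into truncated spaces, so it suffices to prove the following for all $\cA$, $I$ and $I$-equivalences $u$.

\emph{Claim.} If $K$ is separated and $r$-truncated, then $u^*\colon\map(\Psi,K)\to\map(\Phi,K)$ is an inclusion of components. It is an equivalence if, in addition, $K$ is a sheaf or $u$ is objectwise $\pi_0$-surjective.

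We use induction on $r$, the case $r=-2$ being trivial. Replacing $\cA$ by the category of elements of $\Psi$, which has the same under-categories, we may assume $\Psi=*$. For two maps $*\to K$, the functor $*\times_K*$ of paths between them is an $(r-1)$-truncated sheaf. By induction, $u^*$ induces equivalences on path spaces. This proves the first assertion of the Claim.

For the second, fix $\phi\colon\Phi\to K$. Let $K^\Phi(a)=\map(h^a\times\Phi,K)$, and let $U$ be the fibre of $K\to K^\Phi$ over $\phi$. The fibre of $u^*$ over $\phi$ is $\lim U$. By the first assertion, applied to the $I$-equivalence $p\colon h^a\times\Phi\to h^a$, each $U(a)$ is empty or contractible. We must show that it is never empty. If $\Phi(a)\ne\emptyset$, then $p$ has a section $s$, which is again an $I$-equivalence. Then $s^*$ is an inclusion of components and $s^*p^*\simeq\mathrm{id}$. So $p^*$ is an equivalence and $U(a)\ne\emptyset$. This settles the $\pi_0$-surjective case.

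Suppose that $K$ is a sheaf. The map $I^a\times\Phi\to h^a\times\Phi$ is a colimit of base changes of $I^a\to h^a$ along maps $h^b\to h^a$. Each of these is either an equivalence or the inclusion $I^b\to h^b$. So $K^\Phi$, and hence $U$, is a sheaf. If $U(a)$ is empty, there is therefore a morphism $a\to b$ in $I$ with $U(b)$ empty. Iterating, we find an $I$-sequence on which $U$, and hence $\Phi$, is empty. This contradicts the assumption on $u$.
\end{proof}

The hypothesis of the next lemma is Grothendieck's condition of properness. It holds for a locally cocartesian map, since a locally cocartesian lift of $g$ is an initial object of the Segal space in question.

\begin{lemma}\label{lem:unital}
Let $P\colon C\to D$ be a map of Segal spaces such that $C_{x/}\times_{D_{Px/}}\{g\}$ is contractible for every object $x$ and every morphism $g$ starting at $Px$. Then $P$ is weakly cocartesian.
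\end{lemma}

\begin{proof}
The $\pi_0$-surjectivity is clear. Let $T$ be a chain without a maximum and $X=C|_T$. Let $\cX$ be the $\infty$-category associated with the Segal space $T^+\times_DC$, and $j\colon X^+\to\cX$ the canonical functor. Let $I$ consist of the morphisms of $\cX$ that lie over strict inequalities.

For $e\in\cX$ over $t$, the space $N(e)$ is the filtered colimit over $s>t$ of the classifying spaces of $\cX_{e/}|_{(t,s]}$. The fibre $\cX_{e/}|_{s}$ is weakly contractible by hypothesis. It is also cofinal in $\cX_{e/}|_{(t,s]}$, as the relevant comma categories are again of the form $\cX_{e'/}|_s$. So $N(e)$ is contractible.

Let $x$ be an object of $X$, and $H=j^*I^x=X(x,-)$. Then $BX_{x/}\simeq\colim H\simeq\colim j_!H$. By Lemma \ref{lem:sequence}, it remains to see that the counit $j_!H\to I^x$ is an $I$-equivalence. Up to equivalence, any $I$-sequence comes from a sequence $(e_i)$ in $X$. For each object $y$, the map $X^+(y,e_i)\to\cX(y,e_i)$ is an equivalence unless $y$ and $e_i$ lie over the same element of $T$, which happens for at most one $i$. By the coend formula for $j_!$, the unit $H\to j^*j_!H$ becomes an equivalence in the colimit along $(e_i)$. By the triangle identity, so does the counit.
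\end{proof}

\subsection{Proof of the weak version}

Call a semi-Segal space $K$ \emph{right contractible} if $K$ and all $K_{v/}$ are contractible. Define \emph{left contractible} dually.

\begin{lemma}\label{lem:cofinal}
Let $P$ be weakly cocartesian and $K$ right contractible. For any semi-simplicial space $L$ and any map $L*K\to D$, the map $B(C|_K)\to B(C|_{L*K})$ is an equivalence.
\end{lemma}

\begin{proof}
Let first $L=[0]$. As in Lemma \ref{lem:simplex}, it suffices to show that $Z=(C|_{[0]*K})_{x/}$ is contractible for each $x$ over the cone point. Let $I$ consist of the morphisms of $\cS(K)$ that do not preserve the last vertex. By \eqref{eq:join}, $\cS(K)_{\sigma/}$ is the product of the categories of simplices of the join factors, each with an initial object adjoined. Hence $N(\sigma)\simeq BK_{v/}\simeq *$, where $v$ is the last vertex of $\sigma$. The union of an $I$-sequence is a chain $T\to K$ without a maximum, and $Z|_T=(C|_{[0]*T})_{x/}$ is contractible. Lemma \ref{lem:sequence}, applied to $B(Z|_\sigma)\to *$, gives $BZ\simeq BK\simeq *$.

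Since $[0]*K$ is again right contractible, the case $L=[n]$ follows by induction. In general, $L*K$ is the colimit of the joins $[n]*K$, $n\ge-1$, over the weakly contractible category of possibly empty simplices of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
For an object $v$ of $D$, let $E_v=D\times_{D^+}(D^+)_{/v}=D_{/v}*[0]$. It is left contractible, and $K=D_{v/}$ is right contractible. Composition through $v$ defines a map $E_v*K\to D$. For any map $L\to E_v$ with $L$ left contractible, Lemma \ref{lem:cofinal} and its dual give equivalences
\[
B(C|_L)\xrightarrow{\ \simeq\ }B(C|_{L*K})\xleftarrow{\ \simeq\ }B(C|_K),
\]
natural in $L$. So $B(C|_L)\to B(C|_{E_v})$ is an equivalence.

Taking $L=E_u$ for a morphism $u\to v$, we see that the functor
\[
v\mapsto B(C|_{E_v})\simeq B\bigl(C^+\times_{D^+}(D^+)_{/v}\bigr)
\]
is a local system on $D^+$. Its colimit is $BC$, so it is the local system of fibres of $BP$; this is Quillen's Theorem B \cite{Q1} for $C^+\to D^+$.

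A chain with a maximum and without a minimum is left contractible and lifts to some $E_v$. Hence the map
\[
B(C|_T)\to BT\times_{BD}BC
\]
is an equivalence for such chains $T$. By passing to filtered colimits it is one for all chains without a minimum, and by duality for all chains without a maximum.

Now let $I$ consist of the morphisms of $\cS(D')$ that fail to preserve the first or the last vertex. The union of an $I$-sequence lacks a minimum or a maximum, so $F^*\Phi_P\to F^*\overline{\Phi_P}$ is an $I$-equivalence. It is objectwise $\pi_0$-surjective: it suffices to check this on vertices, and, as morphisms can be lifted, every object of $C|_{E_v}$ is connected to one over the cone point. If $\sigma$ has first vertex $a$ and last vertex $b$, the product decomposition of $\cS(D')_{\sigma/}$ gives $N(\sigma)\simeq BD'_{/a}*BD'_{b/}$, which is acyclic. By Lemma \ref{lem:sequence}, the map \eqref{eq:kappa} is an equivalence.
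\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Theorem \ref{thm:weak} and Lemma \ref{lem:unital} give (ii)$\Rightarrow$(i). Assume (i). By Corollary \ref{cor:absolute} the links of vertices are acyclic, which is the case $a=b$ of (ii). Suppose that there is a morphism $a\to b$.

On $\{0,1,2,3\}$, write $i\prec j$ if $i<j$ or $i=j\in\{0,3\}$. This transitive relation defines a non-unital category $Z$. The category $*^+$ is the monoid $\{1,e\}$ with $e^2=e$. Let $\mathcal Z\to *^+$ be the category with objects $0,1,2,3$, with one morphism $i\to j$ over $1$ if $i\le j$, and one over $e$ if $i\prec j$. It is locally cocartesian, since each set $\{j\mid i\prec j\}$ is non-empty and upward closed. Dually it is locally cartesian.

Let $\widehat{\mathcal D}$ be obtained from $D'^+$ by adding isolated copies $\hat a,\hat b$ of $a,b$. That is, $\widehat{\mathcal D}_0=D'_0\sqcup\{\hat a,\hat b\}$ and
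\[
\widehat{\mathcal D}_r=(D'^+)_r\times_{(D'_0)^{r+1}}(\widehat{\mathcal D}_0)^{r+1}.
\]
This Segal space is bicartesian over $D'^+$. Denote its restriction to $D'$ by $\widehat D$. Then $C=\widehat{\mathcal D}\times_{*^+}\mathcal Z$ and $C\times J$ are locally cartesian and locally cocartesian over $D'^+$, and their restrictions to $D'$ are $Y=\widehat D\times Z$ and $Y\times J$. We have $B(C\times J)\simeq BC$, because $C$ and $J$ are simplicial. As $BD'\simeq BD'^+$, condition (i) implies that $B(Y\times J)\to BY$ is an equivalence. By Lemma \ref{lem:split}, $\colim_{f\in Y_1}\Lambda(f)=0$.

The morphisms $(\hat a,1)\to(\hat b,2)$ form a non-empty union of components of $Y_1$. They have no factorizations, and $Z_{/1}$ and $Z_{2/}$ are terminal semi-simplicial sets. By \eqref{eq:join}, their links form the constant family with value $\widehat D_{/\hat a}*\widehat D_{\hat b/}$. This join is therefore acyclic, and so is its retract $D'_{/a}*D'_{b/}$.
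\end{proof}

\section{Cobordism categories}\label{sec:cob}

Let $\mathrm{cob}_d$ be the $d$-dimensional cobordism category and $\mathrm{cob}_{d,\partial}$ its version with boundaries, in the models of \cite[section 4]{St}. It is shown there that these categories are weakly unital and locally fibrant, that $\partial\colon\mathrm{cob}_{d,\partial}\to\mathrm{cob}_{d-1}$ is a bicartesian level fibration, and that the fibre of $B\partial$ over $\emptyset$ is $B\mathrm{cob}_d$. The last statement is Genauer's theorem \cite{Ge}.

A map $F\colon D'\to\mathrm{cob}_{d-1}$ describes a structure on boundaries. The pull-back $\mathrm{cob}_{d,\partial}|_{D'}$ consists of cobordisms whose boundaries carry this structure. Theorem \ref{thm:estimate} yields:

\begin{corollary}
For every map $F\colon D'\to\mathrm{cob}_{d-1}$ of semi-simplicial spaces, the map
\[
B(\mathrm{cob}_{d,\partial}|_{D'})\to BD'\times^h_{B\mathrm{cob}_{d-1}}B\mathrm{cob}_{d,\partial}
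\]
is $(\hdepth D')$-connected. If the links of $D'$ are acyclic, then over each object of $D'$ that maps to $\emptyset$ there is a fibration sequence
\[
B\mathrm{cob}_d\to B(\mathrm{cob}_{d,\partial}|_{D'})\to BD'.
\]
\end{corollary}

\begin{example}
Let $D'$ be the category of embedded $(d-1)$-dimensional cobordisms with the discrete topology, so that interiors may vary in families while boundaries stay fixed. No morphism of $D'$ is an equivalence, since composition with a cobordism of length $a$ never produces a cylinder of length $a/2$. So the theorems of \cite{St,Sb} do not apply. On the other hand, $D'_{M/}$ is the set of cobordisms starting at $M$, strictly ordered by initial segments. Any finitely many of them have a short cylinder as a common lower bound, so $D'_{M/}$ is contractible. By \eqref{eq:join} all links are contractible, and the fibration sequence holds.
\end{example}

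\end{document}
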